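\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\x}{\mathscr}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\SB}{\mathbf B}
\newcommand{\bir}{\dashrightarrow}

\title{Log canonical modules and stable base loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Birkar's theorem that a pseudo-effective log canonical
pair over an affine base has a good log minimal model exactly when its log
canonical algebra and modules are finitely generated. The degrees of the
generators of one module determine a klt perturbation of the pair, and one finite
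run of the minimal model program on this perturbation produces the good model.
\end{abstract}

\maketitle
\tableofcontents

\section{Log canonical algebras and modules}

Let $X$ be a normal complex variety, projective over a normal affine variety
$Z=\Spec A$. Two $\Q$-divisors $L$ and $G$ on $X$ determine a graded $A$-algebra
and a graded module over it,
$$
R(L)=\bigoplus_{m\ge 0}H^0(X,mL),\qquad M_G(L)=\bigoplus_{m\ge 0}H^0(X,mL+G).
$$
Birkar \cite{B-div} calls them a \emph{divisorial algebra} and a
\emph{divisorial module}, and writes $M^0_G(L)$ for the second. If $L$ is a
Cartier multiple of $K_X+B$ for an lc pair $(X,B)$, they are called
\emph{log canonical}. He proved that their finite generation detects good log
minimal models (\cite[Theorem 1.3]{B-div}, published in \cite{B-mod}). Our aim is
a simpler proof of this theorem.\\

\textbf{Results of this note.}
Section 2 is elementary. It shows that finite generation of the algebra together
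with its modules is a birational condition, and that it holds for semi-ample
divisors.

In section 3, we turn a bound on the degrees of generators into information
about stable base loci:

\begin{thm}\label{t-intro-base}
Let $W$ be smooth of dimension $n$ and projective over $Z$, let $L$ be a Cartier
divisor and $H$ a very ample$/Z$ divisor on $W$, and put $G=K_W+(n+2)H$. Let
$m>0$ be an integer such that $M_G(L)$ is generated over $R(L)$ in degrees $<m$.
Then:

$(1)$ $\SB(L)\subseteq \SB(mL+H)$.

$(2)$ If $L=P+E$ for $\Q$-divisors with $E\ge 0$ and $R(P)=R(L)$, then
$$
\Supp E\subseteq \SB(mL+bP+H)
$$
for every integer $b\ge 0$ such that $bP$ is integral.
\end{thm}

In section 4, we deduce Birkar's theorem:

\begin{thm}\label{t-main}
Let $(X/Z,B)$ be an lc pair with $Z=\Spec A$, and let $I>0$ be an integer for
which $L=I(K_X+B)$ is Cartier. If $L$ is pseudo-effective$/Z$, these two
conditions are equivalent:

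$\bullet$ $(X/Z,B)$ has a log minimal model $(Y/Z,B_Y)$ with $K_Y+B_Y$
semi-ample$/Z$;

$\bullet$ the $A$-algebra $R(L)$ is finitely generated, and so is the
$R(L)$-module $M_G(L)$ for every very ample$/Z$ divisor $G$.
\end{thm}

The plan for constructing $Y$ is Birkar's: on a resolution write $L=P+E$ with $P$
semi-ample, use the modules to see that $E$ stays fixed under small ample
perturbations, and contract $E$. What shortens the proof is that the number $m$
in Theorem \ref{t-intro-base} is known in advance and does not depend on $b$. We
can therefore fix one klt perturbation and work directly over the image of the
morphism given by $P$. This replaces the possibly infinite dlt LMMP of
\cite{B-div}, the passage to the limit of its scaling numbers, and the appeal to
Kawamata's bound on lengths of extremal rays. Non-vanishing, obtained in
\cite{B-div} through the generic fibre and Nakayama's theory of $\kappa_\sigma$,
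is immediate from part (1). We also need no truncation principles and no
computation of the fixed parts of the multiples of $L$. The two substantial
inputs that remain are used in \cite{B-div} as well: Nadel vanishing, and the
LMMP for klt pairs with big boundary \cite{BCHM}. Each is invoked once.

Lemma \ref{l-vanishing} below is a form of the well-known uniform global
generation theorem (cf. \cite[\S 9.4, \S 11.2]{Lazarsfeld}); it plays the role of
the result of Nakayama \cite{Nakayama} reproduced in \cite[Theorem 4.6]{B-div}.
Running an LMMP over the base of the Iitaka fibration is also a known device (cf.
\cite{Lai}, \cite{B-flips}). Log canonical modules of klt pairs were studied by
Demailly, Hacon and P\u{a}un \cite[\S 3]{DHP}, and for projective klt pairs one
can reach a good model through the equality $\kappa=\kappa_\sigma$
\cite[Remark 2.6]{DHP}. For lc pairs there is a related criterion of Birkar and
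Hu in terms of Nakayama--Zariski decompositions \cite{BH}. Finally, the recent
preprints \cite{OpenAI}, \cite{HJL} present proofs that good minimal models exist
for all pseudo-effective lc pairs, in which case both conditions of Theorem
\ref{t-main} always hold. Those arguments are far deeper, and we make no use of
them.\\

\textbf{Conventions.}
Varieties are normal, defined over $\C$, and projective over $Z=\Spec A$.
Sections are regarded as rational functions: for a $\Q$-divisor $D$, the space
$H^0(X,D)$ consists of $0$ and those $\alpha$ with $(\alpha)+D\ge 0$. Thus
inclusions between algebras or modules on birational varieties make sense.
Canonical divisors on birational varieties are chosen compatibly. The stable base
locus $\SB(D)$ is the intersection of the supports of all $0\le D'\sim_\Q D$. It
is the whole variety if no such $D'$ exists, and similarly for $\Bs|D|$.

\section{Birational properties of divisorial modules}

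\begin{defn}
A $\Q$-Cartier Weil divisor $L$ on $X$ \emph{satisfies} (FG) if $R(L)$ is a
finitely generated $A$-algebra and $M_G(L)$ is a finitely generated $R(L)$-module
for all very ample$/Z$ divisors $G$.
\end{defn}

In this case $M_G(L)$ is finitely generated for every Weil divisor $G$. Indeed,
$G\le G'$ for some very ample$/Z$ divisor $G'$, so $M_G(L)$ is a submodule of the
Noetherian module $M_{G'}(L)$.

\begin{lem}\label{l-birational}
Let $f\colon W\to X$ be a birational morphism$/Z$, and let $L$ and $L_W$ be
$\Q$-Cartier Weil divisors on $X$ and $W$ such that $L_W-f^*L$ is effective and
exceptional$/X$. Then $R(L_W)=R(L)$, and $L_W$ satisfies {\rm (FG)} iff $L$ does.
\end{lem}
\begin{proof}
Pulling back and pushing forward effective divisors gives
$$
M_G(L)\subseteq M_{f^*G}(L_W)\qquad\text{and}\qquad
M_{G'}(L_W)\subseteq M_{f_*G'}(L)
$$
for Cartier divisors $G$ on $X$ and $G'$ on $W$. Taking both to be zero shows
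that the algebras agree. The second claim follows because submodules of
Noetherian modules are finitely generated.
\end{proof}

\begin{lem}\label{l-semiample}
A semi-ample$/Z$ Weil divisor $L$ on $X$ satisfies {\rm (FG)}.
\end{lem}
\begin{proof}
Choose $J>0$ and $\pi\colon X\to\PP^r_Z$ with $\x{O}_X(JL)\simeq\pi^*\x{O}(1)$.
For any Cartier divisor $G$, the projection formula gives
$$
M_G(L)\simeq\bigoplus_{i=0}^{J-1}\ \bigoplus_{k\ge 0}H^0(\PP^r_Z,\x{F}_i(k)),
\qquad \x{F}_i=\pi_*\x{O}_X(iL+G).
$$
The $\x{F}_i$ are coherent, so by Serre's finiteness theorem \cite[\S 2]{EGA}
this is a finitely generated module over $A[x_0,\dots,x_r]$, which acts through
$R(L)$. The case $G=0$ shows that $R(L)$ is a finitely generated algebra.
\end{proof}

\section{Divisorial modules and base loci}

\textbf{Set up.}
In this section $W$ is smooth of dimension $n$, and $H$ is a very ample$/Z$
divisor on $W$. We may assume $n>0$. Since $Z$ is affine, the relative Nadel
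vanishing theorem \cite[\S 3.4]{Fujino} reads as follows: if $\Gamma\ge 0$ is a
$\Q$-divisor with multiplier ideal $\x{J}(\Gamma)$, and $C$ is a Cartier divisor
with $C-K_W-\Gamma$ ample$/Z$, then
$H^1(W,\x{J}(\Gamma)\otimes\x{O}_W(C))=0$.

\begin{lem}\label{l-vanishing}
Every Cartier divisor $D$ on $W$ satisfies
$$
\Bs|K_W+(n+1)H+D|\subseteq\SB(D).
$$
\end{lem}
\begin{proof}
Put $C=K_W+(n+1)H+D$. Take a closed point $w\notin\SB(D)$ and a divisor
$0\le D'\sim_\Q D$ avoiding $w$. The sheaf $\mathfrak m_w\otimes\x{O}_W(H)$ is
generated by finitely many global sections. Let $H_0,\dots,H_n\in|H|$ be defined
by general linear combinations of them, and put
$\Gamma=\frac{n}{n+1}\sum H_i$. By Bertini's theorem the blow-up of $w$ is a log
resolution of $\Gamma$. The divisor over $w$ has discrepancy $n-1$ and has
coefficient $n$ in the pullback of $\Gamma$, whose other coefficients are $<1$.
Hence $\x{J}(\Gamma)=\mathfrak m_w$.

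So $\x{J}=\x{J}(\Gamma+D')$ equals $\mathfrak m_w$ near $w$, and the skyscraper
sheaf $\C_w$ is a direct summand of $\x{O}_W/\x{J}$. As
$C-K_W-(\Gamma+D')\sim_\Q H$, Nadel vanishing shows that
$$
H^0(W,\x{O}_W(C))\to H^0(W,\x{O}_W(C)\otimes\x{O}_W/\x{J})
$$
is onto. Therefore $w\notin\Bs|C|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-intro-base}]
Let $\alpha_i$ be homogeneous generators of $M_G(L)$, of degrees $d_i<m$.

(1) Each section of $mL+G$ has the form $\sum c_i\alpha_i$, where $c_i$ is a
section of the positive multiple $(m-d_i)L$ and so vanishes on $\SB(L)$. Together
with Lemma \ref{l-vanishing} this gives
$$
\SB(L)\subseteq\Bs|mL+G|\subseteq\SB(mL+H).
$$

(2) Since $P\le L$, each $\alpha\in H^0(W,mL+bP+G)$ is an element of $M_G(L)$ of
degree $m+b$. Since $R(L)=R(P)$, we can write $\alpha=\sum c_i\alpha_i$ with
$c_i\in H^0(W,(m+b-d_i)P)$. For each non-zero term, the divisor
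$(c_i\alpha_i)+mL+bP+G$ equals
$$
\big[(c_i)+(m+b-d_i)P\big]+\big[(\alpha_i)+d_iL+G\big]+(m-d_i)E\ \ge\ E.
$$
So every term, and hence $\alpha$, vanishes on $\Supp E$ as a section of
$mL+bP+G$. By Lemma \ref{l-vanishing},
\[
\Supp E\subseteq\Bs|mL+bP+G|\subseteq\SB(mL+bP+H).\qedhere
\]
\end{proof}

\section{Finite generation and good minimal models}

\textbf{Set up.}
From now on $(X/Z,B)$ is lc and $L=I(K_X+B)$ is Cartier for an integer $I>0$; in
particular $IB$ is integral. Log discrepancies are denoted by $a(S,X,B)$. As in
\cite{B-div}, a \emph{log minimal model} of $(X/Z,B)$ means a $\Q$-factorial dlt
pair $(Y/Z,B_Y)$ with a birational map $X\bir Y/Z$ such that
\cite[Definition 2.2]{B-zd}:

$\bullet$ $B_Y$ is the birational transform of $B$ plus the sum of the
exceptional$/X$ prime divisors of $Y$;

$\bullet$ $K_Y+B_Y$ is nef$/Z$;

$\bullet$ $a(S,X,B)<a(S,Y,B_Y)$ for each exceptional$/Y$ prime divisor $S$ of
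$X$.

\noindent The model is \emph{good} if $K_Y+B_Y$ is semi-ample$/Z$.

Apart from resolution of singularities and the basic facts in
\cite[\S 3.7]{KM}, we use the following result. It is
\cite[Corollary 1.4.2]{BCHM} combined with the base point free theorem
\cite[Theorem 3.24]{KM}.

\begin{thm}\label{t-BCHM}
Let $W\to T$ be a projective morphism of normal quasi-projective varieties, and
let $\Theta,H'\ge 0$ be $\Q$-divisors on $W$. Suppose that $(W,\Theta+H')$ is
$\Q$-factorial klt, $K_W+\Theta+H'$ is nef$/T$, and both $\Theta$ and
$K_W+\Theta$ are big$/T$. Then the LMMP$/T$ on $K_W+\Theta$ with scaling of $H'$
ends, after finitely many steps, with a model $Y$ on which $K_Y+\Theta_Y$ is
semi-ample$/T$.
\end{thm}

The next two theorems are the two implications of Theorem \ref{t-main}.

\begin{thm}\label{t-model-to-fg}
If $(X/Z,B)$ has a good log minimal model $(Y/Z,B_Y)$, then $L$ satisfies
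{\rm (FG)}.
\end{thm}
\begin{proof}
Put $L_Y=I(K_Y+B_Y)$, take a common resolution $p\colon V\to X$,
$q\colon V\to Y$, and consider
$$
N=p^*L-q^*L_Y=I\sum_S\big(a(S,Y,B_Y)-a(S,X,B)\big)S.
$$
We recall why $N$ is effective and exceptional$/Y$ (cf.
\cite[Remark 2.4]{B-zd}). By the definition of $Y$, the divisor $-N$ is nef$/X$
and $p_*N\ge 0$, so $N\ge 0$ by the negativity lemma \cite[Lemma 3.39]{KM}. A
prime divisor $S$ of $Y$ has coefficient $0$ in $N$ if it appears on $X$, and
coefficient $-Ia(S,X,B)\le 0$ otherwise. Hence $q_*N=0$.

Now $L_Y$ satisfies (FG) by Lemma \ref{l-semiample}. By Lemma
\ref{l-birational} so does $p^*L$, and then so does $L$.
\end{proof}

\begin{thm}\label{t-fg-to-model}
If $L$ is pseudo-effective$/Z$ and satisfies {\rm (FG)}, then $(X/Z,B)$ has a
good log minimal model.
\end{thm}
\begin{proof}
Given a log resolution $f\colon W\to X$, let $B_W$ be the sum of the birational
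transform of $B$ and all the exceptional prime divisors, and put
$L_W=I(K_W+B_W)$. As $(X,B)$ is lc, $L_W-f^*L$ is effective and exceptional. So
$L_W$ is pseudo-effective$/Z$, and by Lemma \ref{l-birational} it satisfies (FG)
and $R(L_W)=R(L)$. Thus, for any such $W$ and any very ample$/Z$ divisor $H$ on
it, Theorem \ref{t-intro-base} applies to $L_W$ with some integer $m$.

\emph{Step 1: the decomposition.}
The divisor $mL_W+H$ is big$/Z$ and $Z$ is affine, so $\SB(mL_W+H)\neq W$. By
Theorem \ref{t-intro-base} (1), $\SB(L_W)\ne W$, that is, $R(L)$ has non-zero
elements of positive degree.

Choose non-zero homogeneous elements $s_0,\dots,s_r$, of degrees $e_j>0$, which
generate $R(L)$ over its degree zero part. Let $J$ be a common multiple of the
$e_j$. We now fix $W$ so that the functions $s_j^{J/e_j}$ define a morphism
$W\to\PP^r_Z$, and we choose $H$ and $m$ for this $W$. Let $W\to T\to \PP^r_Z$ be
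the Stein factorisation.

Let $P$ be the smallest $\Q$-divisor on $W$ with $(s_j)+e_jP\ge 0$ for all $j$.
Then $\x{O}_W(JP)$ is the pullback of $\x{O}(1)$, so $P$ is $\Q$-linearly
equivalent to the pullback of an ample$/Z$ $\Q$-divisor on $T$. By minimality,
$E:=L_W-P$ is effective. Moreover $R(P)=R(L_W)$, because $R(P)$ contains the
generators. Theorem \ref{t-intro-base} (2) gives
\begin{equation}\tag{$*$}
\Supp E\subseteq\SB(mL_W+bP+H)\qquad\text{for all $b\ge 0$ divisible by $J$.}
\end{equation}

\emph{Step 2: the model.}
Put $\epsilon=\frac{1}{mI}$. For small rational $\delta>0$ the divisor
$\delta B_W+\epsilon H$ is ample$/Z$. Adding a general effective $\Q$-divisor in
its $\Q$-linear equivalence class to $(1-\delta)B_W$, we get a klt pair
$(W,\Theta)$ with
$$
\Theta\sim_\Q B_W+\epsilon H,\qquad mI(K_W+\Theta)\sim_\Q mL_W+H.
$$
Both $\Theta$ and $K_W+\Theta$ are big$/T$. Apply Theorem \ref{t-BCHM} with a
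general $0\le H'\sim_\Q tH$, $t\gg 0$, and let $W\bir Y/T$ be the result. A
subscript $Y$ denotes pushforward to $Y$, and $B_Y$ is the pushforward of $B_W$.

Each extremal ray in this LMMP is negative on the transform of $K_W+\Theta$ and
trivial on that of $K_W+\Theta+\lambda H'$ for some $\lambda>0$. It is therefore
positive on the transform of $H$, and negative on that of
$K_W+B_W\sim_\Q K_W+\Theta-\epsilon H$. So $W\bir Y$ is also a sequence of steps
of an LMMP on $K_W+B_W$. By \cite[3.36--3.38, 3.44]{KM}, the pair $(Y,B_Y)$ is
$\Q$-factorial dlt, and
$$
a(S,X,B)=a(S,W,B_W)<a(S,Y,B_Y)
$$
for each exceptional$/Y$ prime divisor $S$ of $X$. Every prime divisor of $Y$
appears on $W$, so $B_Y$ has the form required of a log minimal model of
$(X/Z,B)$. It remains to see that $K_Y+B_Y$ is semi-ample$/Z$.

\emph{Step 3: semi-ampleness.}
Put $D=mL_W+bP+H$, with $b$ large and divisible by $J$. Since $K_Y+\Theta_Y$ is
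semi-ample$/T$ and $P_Y$ comes from an ample$/Z$ $\Q$-divisor on $T$,
$$
D_Y\sim_\Q mI(K_Y+\Theta_Y)+bP_Y
$$
is semi-ample$/Z$. Since $D\sim_\Q mI(K_W+\Theta)$ over $T$, every step of our
LMMP is $D$-negative, so $R(D)=R(D_Y)$. Hence a prime divisor of $W$ which is not
contracted on $Y$ cannot lie in $\SB(D)$. By $(*)$ we get $E_Y=0$. Therefore
$I(K_Y+B_Y)=P_Y$, which is semi-ample$/Z$.
\end{proof}

\begin{rem}
Some input of the kind of Theorem \ref{t-BCHM} is to be expected in any proof.
When $X=Z$, condition (FG) is automatic, and Theorem \ref{t-main} then asserts the
existence of a $\Q$-factorial dlt blow-up of $(X,B)$.
\end{rem}

\end{document}
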